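\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Aut}{\operatorname{\mathsf{Aut}}}
\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}
\newcommand{\Tor}{\operatorname{\mathsf{Tor}}}
\newcommand{\Sub}{\operatorname{\mathsf{Sub}}}
\newcommand{\uSub}{\operatorname{\underline{\mathsf{Sub}}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\rad}{\operatorname{\mathsf{rad}}}
\newcommand{\SSS}{\mathbb{S}_2}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\Qb}{\overline{Q}}

\numberwithin{equation}{section}
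\newtheorem{thma}{Theorem}[section]
\newtheorem{lema}[thma]{Lemma}
\newtheorem{prop}[thma]{Proposition}
\newtheorem{cora}[thma]{Corollary}
\theoremstyle{definition}
\newtheorem{dfa}[thma]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thma]{Remark}

\title[Cluster equivalent algebras and Coxeter elements]{Derived equivalences between cluster equivalent algebras and Coxeter elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Cc_w=\uSub\Lambda_w$ be the $2$-Calabi-Yau category attached to an element $w$ of the Coxeter group of an acyclic quiver. For co-$c$-sortable $w$, Amiot proved that two particular algebras with cluster category $\Cc_w$ are derived equivalent. We treat all $w$ and all algebras of global dimension $\leq 2$ with cluster category $\Cc_w$. To such an algebra, together with an identification of its cluster category, we attach a weight, and we prove that it is a complete invariant for derived equivalences compatible with the identifications. As a consequence, cluster equivalence implies derived equivalence for every $w$ if and only if the Coxeter graph is a forest. If $w$ has a reduced expression which is long or a proper power, the weights that occur are exactly those of the Coxeter elements below $w$ in the Bruhat order. If every generator recurs often enough, the classification is by the conjugacy classes of Coxeter elements.
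\end{abstract}

\section*{Introduction}

Throughout, $k$ is an algebraically closed field. Extending the cluster categories of acyclic quivers \cite{BMRRT}, Amiot \cite{Ami09} attached a triangulated category $\Cc_B$ to every finite dimensional algebra $B$ of global dimension $\leq 2$. It is built from the orbits of the functor $\SSS=\mathbb{S}[-2]$ on $\Dd^b(B)$, where $\mathbb S$ is the Serre functor. Algebras with equivalent cluster categories are called \emph{cluster equivalent}. Derived equivalent algebras are cluster equivalent, and a basic problem is to measure the failure of the converse.

\medskip
Coxeter groups give a rich setting for this problem. Let $Q$ be an acyclic quiver and $w$ an element of its Coxeter group $W$. Buan, Iyama, Reiten and Scott \cite{BIRS09} constructed a quotient $\Lambda_w$ of the preprojective algebra and a $2$-Calabi-Yau category $\Cc_w=\uSub\Lambda_w$. Each reduced expression $\ww$ of $w$ gives an algebra $\Gamma_\ww$ with cluster category $\Cc_w$ \cite{ART}. If $\ww$ is co-$c$-sortable, the Auslander algebra $A_\ww$ of a finite torsion class is a second such algebra \cite{Ami09,AIRT}. The main theorem of \cite{Ami12} states that $A_\ww$ and $\Gamma_\ww$ are derived equivalent.

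Later work went in three directions. Amiot and Oppermann reduced the comparison of cluster equivalent algebras to a comparison of gradings when the two canonical cluster-tilting objects are related by mutations \cite{AO14}. They classified the algebras cluster equivalent to a path algebra of tree type or of type $\widetilde A$ \cite{AO13a}; this concerns the case $w=c^2$. Kimura \cite{Kim18,Kim19} found tilting objects in the stable category of graded submodules of projective $\Lambda_w$-modules for $c$-sortable, $c$-starting and $c$-ending elements, and Kimura, Minamoto and Yamaura \cite{KMY} found one for all $w$ when $Q$ is a tree. These results concern specific algebras. Finally, Pan \cite{Pan} recently proved over $\mathbb C$ that any two $\tau_2$-finite cluster equivalent algebras have gradings with equivalent graded derived categories. This comes close to a derived equivalence when one of the algebras has no non-trivial grading, but in general it does not say which gradings occur.

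\medskip
We consider an arbitrary $w$ and all the algebras $B$ with $\Cc_B\simeq\Cc_w$. We call such an algebra, together with the equivalence, a \emph{realization} of $\Cc_w$. A reduced expression $\ww$ determines a subgraph $G_\ww$ of the Coxeter graph. Our main result (Theorem~\ref{main}) attaches to each realization a \emph{weight}, which lies in a torsor under $H^1(G_\ww,\ZZ)$. Two realizations have the same weight if and only if they are related by a derived equivalence compatible, on rigid objects, with the functors to $\Cc_w$. The derived equivalence of \cite{Ami12} reflects the equality of the weights of $A_\ww$ and $\Gamma_\ww$. There is a single class of realizations exactly when $G_\ww$ is a forest. In particular, if $Q$ is a tree, possibly with multiple edges, then for every $w$ each algebra cluster equivalent to $\Gamma_\ww$ is derived equivalent to it.

We also construct a realization $B_{\ww,c}$ for each Coxeter element $c$ occurring as a subword of $\ww$. We show that these exhaust all realizations if $\ww$ is a proper power, or is long in the sense of Definition~\ref{long}. For instance, suppose that $\ww$ can be cut into $|Q_0|+1$ pieces each involving all the generators. Then the realizations of $\Cc_w$ are classified by the conjugacy classes of Coxeter elements of $W$. Some hypothesis is needed here, as we show by an example. For the remaining words the weight is still a complete invariant, but we do not determine all of its values.

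The Calabi-Yau categories are compared only as triangulated categories. We do not assume that the equivalence has a dg lift, or that any two cluster-tilting objects are related by mutations, and the characteristic of $k$ is arbitrary.

\medskip
Section 1 collects the results that we use. In section 2 we define weights and state the main theorem. In section 3 we show that the derived category of any realization is a stable category of graded $\Lambda_w$-modules. Section 4 restricts the possible gradings, and section 5 constructs the algebras $B_{\ww,c}$. The proof is completed in section 6, and section 7 contains examples.

\section{Background: Cluster categories and graded preprojective algebras}

Modules are finite dimensional right modules, and paths are composed from right to left. Functors are $k$-linear and $D=\Hom_k(-,k)$. The algebras denoted by $B$ are basic and finite dimensional.

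\subsection{Generalized cluster categories}

Let $B$ have global dimension $\leq 2$. The category $\Cc_B$ is the triangulated hull of $\Dd^b(B)/\SSS$, defined by means of the dg orbit category \cite{Kel05,Ami09}. The projection $\pi_B\colon\Dd^b(B)\to\Cc_B$ satisfies
$$\Hom(\pi_BY,\pi_BZ)=\bigoplus_{p\in\ZZ}\Hom(Y,\SSS^{-p}Z).$$
The graded algebra $\End(\pi_BB)$ is generated in degrees $0$ and $1$, and its degree $0$ part is $B$. If it is finite dimensional, $B$ is called \emph{$\tau_2$-finite}. In this case $\Cc_B$ is $\Hom$-finite and $2$-Calabi-Yau, and $\pi_BB$ is cluster-tilting \cite[Theorem 4.10]{Ami09}.

\begin{thma}[{\cite[Theorem 3.5]{AO14}}]\label{recognition}
Let $B$ be $\tau_2$-finite of global dimension $\leq2$. Let $\Dd$ be a $\Hom$-finite Krull-Schmidt algebraic triangulated category with a Serre functor and a cluster-tilting subcategory $\Uu$. Suppose that there is an equivalence $\add\{\SSS^pB\mid p\in\ZZ\}\to\Uu$ commuting with $\SSS$. Then there is a triangle equivalence $\Dd^b(B)\to\Dd$ which agrees with it on objects.
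\end{thma}

An object $Y$ is \emph{rigid} if $\Hom(Y,Y[1])=0$. We need the following facts.

\begin{prop}\label{standard}
Let $T$ be a basic cluster-tilting object of a $\Hom$-finite Krull-Schmidt $2$-Calabi-Yau category $\Cc$.
\begin{itemize}
\item[(a)] \cite{KR} Every object $Y$ fits in a triangle $T^1\xrightarrow{g}T^0\to Y\to T^1[1]$ with $T^0,T^1\in\add T$. The functor $\Hom(T,-)$ induces an equivalence from $\Cc/[T[1]]$ to the category of $\End(T)$-modules.
\item[(b)] \cite[Section 2]{DK} If $Y$ is rigid, the orbit of $g$ under $\Aut(T^1)\times\Aut(T^0)$ is open and dense in $\Hom(T^1,T^0)$, and $Y$ is determined among rigid objects by its index $[T^0]-[T^1]$.
\item[(c)] \cite[Theorem 5.3]{IY} Let $T_y$ be an indecomposable summand with no loop in the quiver of $\End(T)$. There are an indecomposable rigid object $T_y^*$ and triangles
$$T_y\xrightarrow{(\alpha)}V^1\xrightarrow{u}T_y^*\xrightarrow{v}T_y[1],\qquad
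T_y^*\xrightarrow{u'}V^0\xrightarrow{(\beta)}T_y\xrightarrow{v'}T_y^*[1],$$
where $\alpha$ runs over the arrows starting at $y$ and $\beta$ over those ending at $y$. The maps $v$ and $v'$ span their $\Hom$-spaces.
\end{itemize}
\end{prop}

\subsection{The category attached to a reduced word}

Let $Q$ be a finite acyclic quiver. The \emph{Coxeter graph} is the simple graph underlying $Q$. The group $W$ has generators $s_i$, $i\in Q_0$, of order two, and $s_is_j$ has order $2$, $3$ or $\infty$ according as $i$ and $j$ are joined by no arrow, one arrow or several arrows. Let $\Qb$ be the double quiver, with $a^{**}=a$, and let $\Lambda=k\Qb/\langle\sum_{a\in Q_1}aa^*-a^*a\rangle$.

We fix a reduced expression $\ww=s_{u_1}\cdots s_{u_l}$ of $w\in W$ and put
$$\Ii_i=\Lambda(1-e_i)\Lambda,\qquad \Lambda_w=\Lambda/\Ii_{u_l}\cdots\Ii_{u_1},\qquad C_x=e_{u_x}(\Lambda/\Ii_{u_x}\cdots\Ii_{u_1})$$
for $1\leq x\leq l$. Deleting the vertices which do not occur in $\ww$ does not change $\Lambda_w$, so we assume that they all occur. Let $\Sub\Lambda_w$ be the category of submodules of projective $\Lambda_w$-modules.

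For adjacent vertices $i,j$, cut the subword of $\ww$ formed by the letters $s_i,s_j$ into maximal blocks of equal letters. Let $z_1<\dots<z_N$ be the positions in $\ww$ at which these blocks end.

\begin{thma}[{\cite[Chapter III]{BIRS09}, see also \cite[Section 6]{BIRS11}}]\label{birs}
The algebra $\Lambda_w$ is finite dimensional and has injective dimension $\leq1$ on both sides. The category $\Sub\Lambda_w$ is closed under extensions of $\Lambda$-modules and is Frobenius. Its stable category $\Cc_w$ is $2$-Calabi-Yau, and $\widehat C=\bigoplus_xC_x$ is cluster-tilting. The module $C_x$ is projective exactly when $x$ is the last occurrence of $u_x$.

Let $C$ be the sum of the non-projective $C_x$ and $J=\End_{\Cc_w}(C)$. The arrows of the quiver of $J$ are represented by the following maps between non-projective modules:
\begin{itemize}
\item the surjections $C_y\to C_x$, where $x<y$ are consecutive occurrences of a letter (\emph{horizontal arrows});
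\item for adjacent $i,j$, for $1\leq r\leq N-3$ and for each arrow $a\colon u_{z_r}\to u_{z_{r+1}}$ of $\Qb$, left multiplication $C_{z_r}\to C_{z_{r+1}}$ by $a$ (\emph{arrows with label $a$}).
\end{itemize}
\end{thma}

\subsection{Gradings}

Let $L=\ZZ^{Q_1}\oplus\ZZ q$. We grade $\Lambda$ by $L$, putting $\deg a=a$ and $\deg a^*=q-a$ for $a\in Q_1$. The degree of a path determines its length. The algebra $\Lambda_w$ and the modules $C_x$ are graded, with the top of $C_x$ in degree $0$. Horizontal arrows have degree $0$, and arrows with label $a$ have degree $\deg a$.

A \emph{degree function} is a map $d\colon\Qb_1\to\ZZ$ with $d(a)+d(a^*)=1$. Equivalently, it is a homomorphism $L\to\ZZ$ with $d(q)=1$. We write $\Dd_L$ and $\Dd_d$ for the stable categories of graded modules in $\Sub\Lambda_w$, for the $L$-grading and the $\ZZ$-grading given by $d$ respectively. The functor $\rho$ forgets the grading.

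\begin{lema}\label{covers}
Let $P\colon\Dd\to\Cc_w$ be one of the following functors: $\rho\colon\Dd_L\to\Cc_w$; $\rho\colon\Dd_d\to\Cc_w$; or $\pi_B$ followed by a triangle equivalence $\Cc_B\to\Cc_w$. Put $M=L$ in the first case, and $M=\ZZ$, $q=1$ in the others. In the last case put $(p)=\SSS^{-p}$.
\begin{itemize}
\item[(a)] We have $\Hom(PY,PZ)=\bigoplus_{\lambda\in M}\Hom(Y,Z(\lambda))$, compatibly with composition and suspension. If $PY\simeq PZ$ is indecomposable, then $Z$ is isomorphic to some $Y(\lambda)$.
\item[(b)] We have $\SSS\simeq(-q)$ on $\Dd$. If $PY$ is indecomposable, the socle of the $\End(PY)$-module $\Hom(PY,PY[2])$ is a line of degree $-q$.
\item[(c)] Let $t\in\Hom(M,k^*)$. Multiplying maps of degree $\lambda$ by $t(\lambda)$ sends triangles of $\Cc_w$ with terms of the form $PY$ to triangles.
\end{itemize}
\end{lema}

\begin{proof}
The formula in (a) is standard. If $PY\simeq PZ$ is indecomposable, the non-invertible maps between them form a hyperplane, so some homogeneous map is invertible.

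For (b) in the case of modules, recall that a class in $\Ext^1_\Lambda(Y,Z)$ is given by linear maps $\phi_a$, $a\in\Qb_1$. The functorial duality with $\Ext_\Lambda^1(Z,Y)$ is $(\phi,\psi)\mapsto\sum_a\pm\operatorname{tr}(\phi_a\psi_{a^*})$ \cite[Section 8]{GLS}. It pairs the degrees $\lambda$ and $-q-\lambda$, so $\mathbb S\simeq[2](-q)$. In all cases, Serre duality identifies $\Hom(PY,PY[2])$ with the graded dual of $\End(PY)$, moved so that its socle has degree $-q$.

In (c), the element $t$ acts as an automorphism of $\Lambda_w$, respectively as a dg automorphism of the dg orbit category. It therefore induces a triangle autoequivalence of $\Cc_w$. This functor fixes each $PY$ up to a canonical isomorphism compatible with suspension, and acts on maps as stated.
\end{proof}

We call $Y$ a \emph{lift} of $PY$. Changing the lifts of some indecomposable objects changes the degrees of the maps $Y\to Z$ by a \emph{coboundary} $h(Z)-h(Y)$.

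\section{Realizations and their weights}

Here we introduce the objects to be classified and the invariant which classifies them.

\subsection{Realizations}

\begin{dfa}
A \emph{realization} of $\Cc_w$ is a pair $(B,F)$, where $B$ has global dimension $\leq2$ and $F\colon\Dd^b(B)\to\Cc_w$ is $\pi_B$ followed by a triangle equivalence $\Cc_B\to\Cc_w$. Two realizations $(B,F)$ and $(B',F')$ are \emph{equivalent} if there is a triangle equivalence $\Psi\colon\Dd^b(B)\to\Dd^b(B')$ such that $F'\Psi Y\simeq FY$ whenever $FY$ is rigid.
\end{dfa}

Since $\Cc_w$ is $\Hom$-finite, the algebra $B$ of a realization is $\tau_2$-finite.

\subsection{Weights}

Two adjacent vertices $i,j$ are \emph{linked} if $s_is_js_is_j$ or $s_js_is_js_i$ is a subword of $\ww$. Subwords need not be consecutive. Let $G=G_\ww$ be the simple graph on $Q_0$ whose edges are the linked pairs. By Theorem~\ref{birs}, these are the pairs which contribute arrows to the quiver of $J$.

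A \emph{weight} on $G$ is an integer valued function $d$ on oriented edges with $d(i,j)+d(j,i)=1$. For a walk $\gamma$, we write $d(\gamma)$ for the sum of $d$ along $\gamma$. We identify weights which differ by a coboundary $h(j)-h(i)$, that is, which agree on all oriented cycles. The classes $[d]$ form a torsor under $H^1(G,\ZZ)$. A degree function \emph{extends} a weight $d$ if it takes the value $d(i,j)$ on all arrows $i\to j$ with $i,j$ linked.

\begin{dfa}\label{defweight}
A realization $(B,F)$ \emph{has weight} $[d]$ if the summands $C_x$ of $C$ have lifts to $\Dd^b(B)$ with the following property. In the resulting grading of $\rad J/\rad^2J$, the part from $x$ to $y$ is concentrated in degree $0$ if $u_x=u_y$, and in degree $d(u_x,u_y)$ otherwise.
\end{dfa}

A realization has at most one weight. Indeed, two choices of lifts differ by a coboundary, and the horizontal arrows force $h(C_x)$ to depend only on $u_x$.

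A \emph{Coxeter subword} $c$ of $\ww$ is a choice of one position $p_i\in\{1,\dots,l\}$ with $u_{p_i}=i$ for each $i\in Q_0$. The products of these subwords are the Coxeter elements below $w$ in the Bruhat order. For an arrow or oriented edge from $i$ to $j$ we put
$$d_c(i,j)=0\ \text{ if }p_i<p_j,\qquad d_c(i,j)=1\ \text{ if }p_i>p_j.$$
This defines both a weight and a degree function.

\begin{dfa}\label{long}
The word $\ww$ is \emph{long} if $s_{i_0}\cdots s_{i_r}$ is a subword of $\ww$ for every simple path $i_0,\dots,i_r$ and every simple cycle $i_0,\dots,i_r=i_0$ of $G$, with either direction and any starting point. It is a \emph{proper power} if it is the concatenation of $m\geq2$ copies of one word.
\end{dfa}

\subsection{Main result}

\begin{thma}\label{main}
Let $Q$ be an acyclic quiver and $\ww$ any reduced expression of any element $w\in W$.
\begin{enumerate}
\item Every realization $(B,F)$ of $\Cc_w$ has a weight. If the degree function $d$ extends a representative of this weight, then $\Dd^b(B)\simeq\Dd_d$.
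\item Two realizations are equivalent if and only if they have the same weight.
\item For every Coxeter subword $c$ there is a realization $B_{\ww,c}$ of weight $[d_c]$.
\item All realizations of $\Cc_w$ are equivalent if and only if $G_\ww$ is a forest.
\item If $\ww$ is long or a proper power, every realization is equivalent to some $B_{\ww,c}$. In particular, an algebra of global dimension $\leq2$ has cluster category $\Cc_w$ if and only if it is derived equivalent to some $B_{\ww,c}$.
\end{enumerate}
\end{thma}

\begin{cora}\label{forest}
The following are equivalent.
\begin{itemize}
\item[(a)] The Coxeter graph of $W$ is a forest.
\item[(b)] For every $w\in W$, any two algebras of global dimension $\leq2$ with cluster category $\Cc_w$ are derived equivalent.
\end{itemize}
\end{cora}

\begin{cora}\label{conjugacy}
Suppose that $\ww$ is a concatenation of $|Q_0|+1$ words each containing all the generators. Then $c\mapsto B_{\ww,c}$ induces a bijection from the conjugacy classes of Coxeter elements of $W$ to the equivalence classes of realizations of $\Cc_w$.
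\end{cora}

\begin{rema}
Forgetting $F$ maps the classes of realizations onto the derived equivalence classes of algebras with cluster category $\Cc_w$. This map need not be injective, because $\Cc_w$ may have autoequivalences which permute the weights. We do not determine its fibres in general; see Proposition~\ref{powers}(b) for one of them.
\end{rema}

\section{Comparison of gradings}

The goal of this section is to identify the derived category of a realization. The idea of making two gradings commute by means of torus actions is used in \cite{Pan} on $A_\infty$-models. We apply it to finitely many $\Hom$-spaces of $\Cc_w$, and then compute the resulting gradings.

\begin{prop}\label{comparison}
For every realization $(B,F)$ there is a degree function $d$ with the following properties.
\begin{itemize}
\item[(a)] For suitable lifts of the $C_x$ to $\Dd^b(B)$, the graded algebra $J$ is isomorphic, by an isomorphism fixing the vertices, to $J$ graded by $d$.
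\item[(b)] Let $d'$ be a degree function which differs from $d$ by a coboundary on the arrows between linked vertices. Then there is a triangle equivalence $\Phi\colon\Dd^b(B)\to\Dd_{d'}$ such that $\rho\Phi Y\simeq FY$ whenever $FY$ is rigid.
\end{itemize}
\end{prop}

\subsection{Homogeneous representatives}

Let $\Xx$ be a finite set of indecomposable objects of $\Cc_w$. Suppose that a torus $S$ acts on the spaces $\Hom(Y,Z[j])$, for $Y,Z\in\Xx$ and $j$ in an interval containing $0$, compatibly with composition. Let $Z_1,\dots,Z_m$ be direct sums of objects of $\Xx$, and let $v$ be a finite family of maps $Z_a\to Z_b[j]$. We call $v$ \emph{homogeneous} if there are characters $\mu_\xi$ of $S$, indexed by the summands $\xi$ of the $Z_a$, such that each matrix entry from $\xi$ to $\eta$ has degree $\mu_\eta-\mu_\xi$.

\begin{lema}\label{homogeneous}
Let $K=\prod_aK_a$, where $K_a$ is either $\Aut(Z_a)$ or its subgroup of diagonal matrices with scalar entries. If the orbit $Kv$ is stable under $S$, it contains a homogeneous family.
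\end{lema}

\begin{proof}
Let $K_0\subset K$ be the diagonal torus. Then $K_0\times S$ is a maximal torus of the connected group $K\rtimes S$. The stabilizer of $v$ surjects onto $S$, hence so does a maximal torus $S'$ of this stabilizer \cite[11.14]{Bor}. Maximal tori are conjugate, so after moving $v$ in its orbit we may assume that $S'\subset K_0\times S$.

A non-zero entry of $v$ from $\xi$ to $\eta$ is then an eigenvector of $S$. The pull-back of its character to $S'$ is $\epsilon_\xi-\epsilon_\eta$, where the $\epsilon$'s are the coordinates of $K_0$. Pull-back of characters along $S'\to S$ is injective. Hence the signed sum of these characters vanishes around each cycle in the graph of non-zero entries, and the $\mu_\xi$ exist.
\end{proof}

For $\Dd^b(B)$, the next statement is due to Amiot and Oppermann \cite{AO13b}.

\begin{lema}\label{lifts}
Every rigid object of $\Cc_w$ has a lift along each functor $P$ of Lemma~\ref{covers}.
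\end{lema}

\begin{proof}
In each case some cluster-tilting object $T$ has a lift, namely $C$ or the image of $B$. Write the rigid object as the cone of $g\colon T^1\to T^0$. By Proposition~\ref{standard}(b) the orbit of $g$ is the unique dense one, so it is stable under $\Hom(M,k^*)$. By Lemma~\ref{homogeneous} we may assume that $g$ has degree $0$ for suitable lifts of the summands. Then $g$ comes from $\Dd$, and so does its cone.
\end{proof}

\subsection{Proof of Proposition~\ref{comparison}}

We proceed in four steps.

\medskip\noindent
\textit{Step 1: A torus containing both gradings.}

\smallskip
Let $T=FB$. Let $\Xx$ be a set of representatives of the indecomposable summands of $T$, of $C$, and of the objects $C_y^*$ of Proposition~\ref{standard}(c). By Lemma~\ref{lifts} we can lift these objects to both $\Dd_L$ and $\Dd^b(B)$. We use the given graded modules $C_x$ in $\Dd_L$, and we lift the summands of $T$ to the projective modules in $\Dd^b(B)$. The finite dimensional space
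$$E=\bigoplus_{Y,Z\in\Xx}\ \bigoplus_{j=-1}^{2}\Hom(Y,Z[j])$$
then carries three torus actions. They are the action of $\TT=\Hom(L,k^*)$, the action $\nu_0$ of $k^*$ coming from $B$, and the action of $\Delta=(k^*)^\Xx$ by rescaling objects. The cocharacters of $\Delta$ are the coboundaries.

Let $\Gg\subset GL(E)$ be the group generated by these tori. It is closed and connected \cite[2.2]{Bor}. Every $g\in\Gg$ has the following properties, since the generators have them by Lemma~\ref{covers}.
\begin{itemize}
\item[(i)] It preserves each summand of $E$, and it preserves composition whenever the composite lies in $E$.
\item[(ii)] It sends a triangle $Z_1\to Z_2\to Z_3[j]\to Z_1[1]$, where $j\in\{-1,0\}$ and the $Z_a$ are sums of objects of $\Xx$, to a triangle.
\item[(iii)] It acts on the socle of $\Hom(Y,Y[2])$ by a scalar $\chi(g)$ which is independent of $Y\in\Xx$.
\end{itemize}
The character $\chi$ restricts to $-q$ on $\TT$, to $-1$ on $\nu_0$, and to $0$ on $\Delta$.

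Let $S$ be a maximal torus of $\Gg$ containing the images of the commuting tori $\TT$ and $\Delta$. The cocharacter $\nu_0$ is conjugate in $\Gg$ to a cocharacter $\nu$ of $S$, and $\langle\chi,\nu\rangle=-1$. By (i), the gradings $\nu_0$ and $\nu$ give isomorphic graded algebras $J$ and isomorphic graded algebras $\End(T)$, by isomorphisms fixing the vertices.

\medskip\noindent
\textit{Step 2: The degrees of the arrows.}

\smallskip
The space $\Hom(C_x,C_y)$ is a graded subquotient of $e_{u_y}\Lambda e_{u_x}$. Its components of $L$-degree $0$ and of $L$-degree $\deg a$ therefore have dimension $\leq1$. As $S$ commutes with $\TT$, the arrows of Theorem~\ref{birs} are eigenvectors of $S$. So each arrow $\alpha$ has a degree $\nu(\alpha)\in\ZZ$. After adding a coboundary, we may assume that the horizontal arrows have degree $0$.

Fix a pair $\{a,a^*\}$ between linked vertices. Let $\alpha_r\colon C_{z_r}\to C_{z_{r+1}}$ be multiplication by $a$ or $a^*$, as appropriate, and let $p_r\colon C_{z_{r+2}}\to C_{z_r}$ be the natural surjection. We claim that
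\begin{equation}\label{alternate}
\nu(\alpha_r)+\nu(\alpha_{r+1})=1\qquad(1\leq r\leq N-4).
\end{equation}

Consider the triangles of Proposition~\ref{standard}(c) at $y=z_{r+1}$. Elements of $S$ rescale the arrows. By (ii) and the axiom (TR3), we may apply Lemma~\ref{homogeneous} to each triangle, allowing all automorphisms of $C_y^*$ and diagonal scalars on the other two terms. So we may assume that both triangles are homogeneous. By the Calabi-Yau duality, $v[1]v'$ spans the socle of $\Hom(C_y,C_y[2])$. Hence each non-zero entry $m_{\beta\alpha}$ of $u'u\colon V^1\to V^0$ is an eigenvector of $S$, and
\begin{equation}\label{cycle}
\deg\beta+\deg m_{\beta\alpha}+\deg\alpha=-\chi
\end{equation}
as characters of $S$.

Take $\beta=\alpha_r$. In the module category we have $\alpha_rp_r=p_{r+1}\alpha_{r+2}$. In $\Cc_w$, the right-hand side is either zero or factors through the horizontal arrow ending at $y$. So there is a map $C_{z_{r+2}}\to V^0$ with $\beta$-component $p_r$ whose composite with $V^0\to C_y$ vanishes. It factors through $u'$, and then through $u'u$ because $C$ is rigid. Thus $p_r=\sum_\alpha m_{\beta\alpha}g_\alpha$ for some $g_\alpha\in J$.

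The map $p_r$ is non-zero in $\Cc_w$. Otherwise it would factor through the projective cover of $C_{z_r}$, and the non-projective indecomposable module $C_{z_{r+2}}$ would surject onto this cover. Now $p_r$ has $L$-degree $0$, and all $L$-degrees occurring in $J$ are degrees of paths. Therefore some $m_{\beta\alpha}\neq0$ has $L$-degree $0$. By \eqref{cycle}, this $\alpha$ has $L$-degree $q-\deg\beta$, so $\alpha=\alpha_{r+1}$. Then $m_{\beta\alpha}$ is a non-zero multiple of $p_r$, and evaluating \eqref{cycle} on $\nu$ gives \eqref{alternate}.

By \eqref{alternate}, there is a degree function $d$ such that all arrows with label $a$ have $\nu$-degree $d(a)$. This proves (a).

\medskip\noindent
\textit{Step 3: The other objects.}

\smallskip
Let $d'$ be as in (b), viewed as a cocharacter of $\TT$. Up to a coboundary, $\nu'=\nu-d'$ is a cocharacter of $S$ which acts trivially on $J$, and $\langle\chi,\nu'\rangle=0$. We show that, after adding a further coboundary, $\nu'$ acts trivially on $\Hom(Y,Z)$ for all $Y,Z\in\Xx$. In this step degrees refer to $\nu'$.

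Choose an invariant linear form on $\Hom(Y,Y[2])$ which is non-zero on the socle. Composition followed by this form is a perfect pairing between $\Hom(Y,Z[j])$ and $\Hom(Z,Y[2-j])$, for $0\leq j\leq 2$. So these two spaces have opposite degrees. In particular, $\Hom(C,C[2])$ lies in degree $0$.

Let $Y\in\Xx$ and $j\in\{-1,0,1\}$. By Proposition~\ref{standard}(a), the $J$-module $M_j=\Hom(C,Y[j])$ is zero or indecomposable. Since $J$ lies in degree $0$, a non-zero $M_j$ lies in a single degree $r_j$. We claim that the $r_j$ which are defined are all equal.

Suppose that $M_j$ and $M_{j+1}$ are both non-zero, and take a triangle
\begin{equation}\label{presentation}
C^1\xrightarrow{g}C^0\xrightarrow{u}Y[j]\xrightarrow{v}C^1[1],\qquad C^0,C^1\in\add C.
\end{equation}
Here $u$ and $v$ are non-zero, of degrees $r_j$ and $-r_{j+1}$. By (ii), $(g,t^{r_j}u,t^{-r_{j+1}}v)$ is a triangle for every $t\in k^*$. So there is $\phi\in\Aut(Y[j])$ with $\phi u=t^{r_j}u$ and $v\phi=t^{r_{j+1}}v$. As $\End(Y)$ is local, $\phi$ has only one eigenvalue, and $r_j=r_{j+1}$.

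The remaining case is $M_0=0$. Then there is a homogeneous isomorphism $C_x\to Y[-1]$ for some $x$. It identifies $\Hom(C,C_x)$ with $M_{-1}$ and $\Hom(C,C_x[2])$ with $M_1$, so $r_{-1}=r_1$. This proves the claim.

After adding a coboundary which vanishes on the $C_x$, we may assume that $r_j=0$ for all $Y$. Then \eqref{presentation} with $j=0$ gives a degree preserving exact sequence
$$\Hom(C^1,Z[-1])\to\Hom(Y,Z)\to\Hom(C^0,Z).$$
Its outer terms lie in degree $0$, hence so does the middle one.

\medskip\noindent
\textit{Step 4: The derived equivalence.}

\smallskip
By Steps 1 and 3, the object $T$ has a lift $U\in\Dd_{d'}$ with an isomorphism of graded algebras
$$\bigoplus_p\Hom(B,\SSS^{-p}B)\simeq\bigoplus_p\Hom(U,U(p)),$$
which matches lifts of the same summand of $T$. By Lemma~\ref{covers}, the category $\Uu=\add\{U(p)\mid p\in\ZZ\}$ is the preimage of $\add T$ and is cluster-tilting. The isomorphism gives an equivalence $\add\{\SSS^pB\}\to\Uu$ commuting with $\SSS$. Theorem~\ref{recognition} now provides $\Phi$.

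Suppose that $FY$ is rigid. Since $\Phi$ commutes with $\SSS$, the object $\rho\Phi Y$ is rigid. Present $Y$ as the cone of a map in the cluster-tilting subcategory $\add\{\SSS^pB\}$. This shows that $FY$ and $\rho\Phi Y$ have the same index with respect to $T$. They are isomorphic by Proposition~\ref{standard}(b).
\qed

\section{Extensions along non-backtracking paths}

In this section we find conditions that $d$ must satisfy if $\Dd_d$ is the derived category of an algebra of global dimension $\leq2$.

\subsection{Non-backtracking paths}

A path in $\Qb$ is \emph{non-backtracking} if it has no subpath $a^*a$. Let $\mathbb F$ be the product of the free group on $Q_1$ with $\langle q\rangle\simeq\ZZ$. We refine the $L$-grading to an $\mathbb F$-grading by giving $a\in Q_1$ degree $a$ and $a^*$ degree $a^{-1}q$. A non-trivial non-backtracking path is a reduced word in the free group, and degree determines length. Hence it is the only path of its $\mathbb F$-degree.

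\begin{lema}\label{subword}
A non-backtracking path $\gamma$ through the vertices $i_0,\dots,i_r$ is non-zero in $\Lambda_w$ if and only if $s_{i_0}\cdots s_{i_r}$ is a subword of $\ww$.
\end{lema}

\begin{proof}
The ideal $\Ii_i$ is spanned by the paths other than $e_i$. By homogeneity, $\gamma$ vanishes in $\Lambda_w$ if and only if $\gamma=\gamma_l\cdots\gamma_1$ as a path, with $\gamma_x\neq e_{u_x}$ for all $x$.

Embed $i_0,i_1,\dots$ greedily into $u_1,u_2,\dots$, and let $n_x$ be the number of letters placed in positions $\leq x$. For any factorization as above, induction on $x$ shows that $\gamma_x\cdots\gamma_1$ has length $\geq n_x$. So $n_l\leq r$. Conversely, if $n_l\leq r$, we get a factorization by cutting $\gamma$ at the lengths $n_1,\dots,n_{l-1}$. Finally, $n_l\leq r$ means that the word is not a subword of $\ww$.
\end{proof}

Extend $(u_x)$ periodically to all $x\in\ZZ$. For a vertex $i$, and for a path or walk $\gamma$ through $i_0,\dots,i_r$, put
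$$f_i(x)=\min\{y>x\mid u_y=i\},\qquad f_\gamma=f_{i_r}\circ\dots\circ f_{i_0}.$$
These maps are non-decreasing and commute with translation by $l$. We call $\gamma$ \emph{taut} if $f_\gamma$ takes at least two values modulo $l$.

\begin{lema}\label{ext}
Let $d$ be a degree function and $R=\rad\Lambda_w\in\Dd_d$. Let $\gamma$ be a taut non-backtracking path, and suppose that $Nl<f_\gamma(0)\leq(N+1)l$ with $N\geq1$. Then there is a subpath $\gamma'$, obtained by deleting fewer than $l$ arrows at each end of $\gamma$, such that
$$\Hom_{\Dd_d}(R,\SSS^{d(\gamma')}R[2N])\neq0.$$
\end{lema}

\begin{proof}
Let $\gamma$ pass through $i_0,\dots,i_r$. Let $\mathcal N$ be the path algebra of $0\to1\to\dots\to r$, divided by the paths which correspond to subpaths of $\gamma$ vanishing in $\Lambda_w$. For $0\leq s\leq r$, let $g(s)-s$ be the length of the longest initial segment of $i_s,i_{s+1},\dots,i_r$ which is a subword of $u_1,\dots,u_l$. Put $g(r+1)=r+1$. By Lemma~\ref{subword}, the indecomposable projective left $\mathcal N$-modules are the interval modules $[s,g(s))$.

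As $\gamma$ is taut, there is $y$ with $-l<y<0$ and $f_\gamma(-l)<f_\gamma(y)<f_\gamma(0)$. Embed $i_0,\dots,i_r$ greedily into the periodic word three times, starting after the positions $0$, $y$ and $-l$. The numbers of letters placed in positions $\leq nl$ are respectively
$$a_n=g^n(0),\qquad b_n=g^n(b_0),\qquad a_{n+1},$$
where $b_0<l$ and $a_n\leq b_n\leq a_{n+1}$. If two of these three numbers were equal and $\leq r$, the two embeddings would coincide from then on and would end at the same position. This is excluded by the choice of $y$. Since $a_N\leq r$ and $a_{N+1}=r+1$, we obtain
$$0=a_0<b_0<a_1<b_1<\dots<a_N<b_N.$$

The successive syzygies of $[a_0,b_0)$ are therefore $[b_0,a_1),[a_1,b_1),\dots,[a_N,b_N)$. Hence $\Tor^{\mathcal N}_{2N}(S_{a_N},S_s)\neq0$ for some composition factor $S_s$ of $[0,b_0)$. Let $\gamma'$ be the subpath of $\gamma$ from the index $s$ to the index $a_N$. We have $s<l$ and $r-a_N<l$.

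Put $\Sigma=\Lambda_w/R$. The groups $\Tor^{\Lambda_w}_*(\Sigma,\Sigma)$ are the homology of the bar complex $\bigoplus_jR^{\otimes_\Sigma j}$. Consider the component of this complex whose $\mathbb F$-degree is that of $\gamma'$. It has a basis consisting of the factorizations of $\gamma'$ into non-trivial paths which are non-zero in $\Lambda_w$. So it coincides with the component from $s$ to $a_N$ of the bar complex of $\mathcal N$. It follows that the graded group $\Ext^{2N}(\Sigma,\Sigma(-d(\gamma')))$ is non-zero.

Since $\Lambda_w$ has injective dimension $\leq1$ and $2N\geq2$, this group is isomorphic to $\Ext^{2N}(R,R(-d(\gamma')))$. We conclude by Lemma~\ref{covers}(b).
\end{proof}

\subsection{Restrictions on the degree function}

\begin{prop}\label{bound}
Suppose that $\Dd_d\simeq\Dd^b(B)$, where $B$ has global dimension $\leq2$.
\begin{itemize}
\item[(a)] The function $f_\gamma(0)-l\,d(\gamma)$ is bounded above on the set of taut non-backtracking paths.
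\item[(b)] If $a,b\colon i\to j$ are arrows of $\Qb$ and $i,j$ are linked, then $d(a)=d(b)$. Thus $d$ extends a weight.
\end{itemize}
\end{prop}

\begin{proof}
(a) Both $\mathbb S$ and $\SSS^{-1}$ preserve the standard aisle $\Dd^{\leq0}$ of $\Dd^b(B)$. If $R\in\Dd^{\leq m}$, then $\SSS^nR[2N]$ therefore lies in $\Dd^{\leq m-2N+2\max(n,0)}$. The object $R$ is perfect, so it has no non-zero maps to $\Dd^{\leq m'}$ for $m'\ll0$. By Lemma~\ref{ext} there is a constant $K$ such that $N\leq\max(d(\gamma'),0)+K$.

For $N>K$ this gives $N\leq d(\gamma')+K$, and $d(\gamma)-d(\gamma')$ is bounded. Only finitely many paths have $N\leq K$, since $f_\gamma(0)$ exceeds the length of $\gamma$. This proves (a).

(b) Let $a\neq b$. The path $\gamma=(b^*a)^r$ is non-backtracking. In the periodic subword on the letters $i,j$, there are at least two blocks of $i$'s in each period. Their first positions are values of $f_i$, and $f_if_j$ sends each of them to the next. So $\gamma$ is taut. As $f_\gamma(0)$ tends to infinity with $r$, part (a) gives $d(a)+1-d(b)>0$. Hence $d(a)\geq d(b)$, and we conclude by symmetry.
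\end{proof}

\section{Construction of a tilting object}

We now prove Theorem~\ref{main}(3). We first give a criterion for a cluster-tilting object to come from a realization, and then construct an object which satisfies it.

\subsection{A tilting criterion}

\begin{lema}\label{criterion}
Let $U\in\Dd_d$ be such that $\rho U$ is a basic cluster-tilting object, and assume that
\begin{equation}\label{vanishing}
\Hom(U,U(-i)[-j])=0\qquad\text{for all }i,j\geq0\text{ with }(i,j)\neq(0,0).
\end{equation}
Then $B=\End(U)$ has global dimension $\leq2$, and there is a triangle equivalence $\Phi\colon\Dd^b(B)\to\Dd_d$ with $\Phi B\simeq U$ such that $(B,\rho\Phi)$ is a realization.
\end{lema}

\begin{proof}
The space $\Hom(U,U[j])$ vanishes for $j<0$ by \eqref{vanishing}, and for $j=1$ by rigidity. For $j\geq2$ it is dual to $\Hom(U,U(-1)[2-j])=0$.

The subcategory $\Uu=\add\{U(i)\mid i\in\ZZ\}$ is cluster-tilting. Let $U_x$ be an indecomposable summand of $U$. By \cite[Theorem 3.10]{IY} there are triangles
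$$U_x(-1)\to V^1\to X\to U_x(-1)[1],\qquad X\to V^0\to U_x\to X[1],$$
in which $U_x(-1)\to V^1$ is a source map and $V^0\to U_x$ is a sink map in $\Uu$. Moreover, $V^1\to X$ and $X\to V^0$ are minimal right and left $\Uu$-approximations.

By \eqref{vanishing}, $V^0$ involves only shifts $U(i)$ with $i\leq0$, and $V^1$ only shifts with $i\geq-1$. The triangles and \eqref{vanishing} then give $\Hom(U(i),X)=0$ for $i\geq1$ and $\Hom(X,U(i))=0$ for $i\leq-2$. Hence $V^r=V^r_0\oplus V^r_{-1}$ with $V^r_i\in\add U(i)$. Applying $\Hom(U,-)$, we obtain $\Hom(U,V^1_0)\simeq\Hom(U,X)$ and an exact sequence
$$0\to\Hom(U,V_0^1)\to\Hom(U,V^0_0)\to\Hom(U,U_x)\to S_x\to0,$$
where $S_x$ is a simple $B$-module. So $B$ has global dimension $\leq2$, and $\thick U\simeq\Dd^b(B)$ by \cite[4.3]{Kel94}.

Next we show that $U$ generates $\Dd_d$. Form a triangle $X'\to V^0_0\to U_x\to X'[1]$. The octahedral axiom gives a triangle $X'\to X\to V^0_{-1}\to X'[1]$. By \eqref{vanishing}, the map $V^1_0\to X$ lifts to $X'$. Let $Y\in\thick U$ be the cone of this lift. By the exact sequence above, $Y[1]$ corresponds to $S_x$. Both $V^1_0\to X$ and $X'\to X$ have cones in $\thick U(-1)$, so $Y\in\thick U(-1)$.

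The simple modules generate $\Dd^b(B)$, so $\thick U\subset\thick U(-1)$. The hypotheses are self-dual, and the same argument in the opposite category gives $\thick U\subset\thick U(1)$. Hence $\thick U$ contains $\Uu$ and equals $\Dd_d$. This gives $\Phi$.

The equivalence $\Phi$ comes from a quasi-equivalence of dg enhancements. Under it, the dg automorphism $(-1)$ corresponds to a complex of $B$-bimodules with cohomology
$$\Hom(U,U(-1)[j])\simeq D\Hom(U,U[2-j]).$$
This complex is therefore isomorphic to $DB[-2]$. So the dg orbit category which defines $\Cc_B$ is quasi-equivalent to the dg orbit category of $\Dd_d$ under the degree shift (see \cite[Section 9]{Kel05} and \cite[Section 7]{AO14}). By Lemma~\ref{covers}(a), the latter maps quasi-fully faithfully to the enhancement of $\Cc_w$. Its image contains a cluster-tilting object and thus generates $\Cc_w$. Passing to triangulated hulls gives an equivalence $\Cc_B\to\Cc_w$ whose composite with $\pi_B$ is $\rho\Phi$.
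\end{proof}

\subsection{The algebra attached to a Coxeter subword}

Let $c$ be a Coxeter subword and grade $\Lambda$ by $d_c$. Then $H=\Lambda_0$ is the path algebra of the acyclic quiver formed by the arrows of degree $0$. The algebra $\Lambda$ is generated in degrees $0$ and $1$, and $\Lambda_1\simeq\tau^{-1}H$ \cite{Rin}. Paths in $H$ are non-backtracking and their vertex sequences are subwords of $c$. Lemma~\ref{subword} and the $\mathbb F$-grading therefore give $(\Lambda_w)_0=H$. We view $H$ as the quotient $\Lambda_w/(\Lambda_w)_{\geq1}$.

For a $\Lambda_w$-module $X$, let $tX$ be the intersection of the kernels of all maps $X\to H$. Since $H$ is hereditary, $X/tX\in\add H$. A map $C_x\to H$ factors through the local module $(C_x)_0$ and has projective image. Therefore
$$tC_x=\begin{cases}(C_x)_{\geq1}&\text{if }(C_x)_0=e_{u_x}H,\\ C_x&\text{otherwise.}\end{cases}$$
In both cases $tC_x$ is generated in a single degree and $\Hom(tC_x,H)=0$. In the first case this holds because $(C_x)_1$ is a quotient of $\tau^{-1}(e_{u_x}H)$.

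Let $U$ be the sum of the indecomposable summands of the $tC_x$, for $1\leq x\leq l$, each taken once and shifted so as to be generated in degree $0$. We define
$$B_{\ww,c}=\End_{\Dd_{d_c}}(U).$$
Taking the torsion part of a cluster-tilting module is Leclerc's construction \cite{Lec} for Richardson varieties in Dynkin type, and the proof of rigidity below is the usual argument for Mukai's lemma. Other tilting objects in these graded categories appear in \cite{Kim18,Kim19,KMY}.

\begin{prop}\label{construction}
The object $U$ satisfies the hypotheses of Lemma~\ref{criterion}. The resulting realization $B_{\ww,c}$ has weight $[d_c]$.
\end{prop}

\begin{proof}
Put $X=t\widehat C\in\Sub\Lambda_w$. Since $\Hom(X,\widehat C/X)=0$, the map $\Ext^1(X,X)\to\Ext^1(X,\widehat C)$ is injective. By the functorial Calabi-Yau duality, $\Ext^1(\widehat C,X)\to\Ext^1(X,X)$ is surjective. Their composite factors through $\Ext^1(\widehat C,\widehat C)=0$. So $X$ is rigid.

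Let $Y\in\Sub\Lambda_w$ have no projective summand, and suppose that $\Ext^1(X,Y)=0$. The module $t\Lambda_w=(\Lambda_w)_{\geq1}$ is a summand of $X$, so $\Ext^1(Y,(\Lambda_w)_{\geq1})=0$. A non-zero map $Y\to H$ would give a surjection $Y\to e_iH$ for some $i$. It would lift to a surjection $Y\to e_i\Lambda_w$, which is impossible. Hence $\Hom(Y,H)=0$.

Choose an exact sequence $0\to Y\to C^0\to C^1\to0$ with $C^0,C^1\in\add\widehat C$. Every map $C^0\to H$ factors through $C^1$, so $0\to Y\to tC^0\to tC^1\to0$ is exact. This sequence splits, and $Y\in\add X$. Thus $\rho U$ is cluster-tilting.

Finally, $U[-j]$ is the syzygy $\Omega^jU$, which lies in degrees $\geq0$. A graded map $U\to\Omega^jU(-i)$ is determined by its restriction $U_0\to(\Omega^jU)_{-i}$, so it vanishes if $i>0$. If $j\geq1$, then $(\Omega^jU)_0$ is a submodule of a projective $H$-module, and $\Hom_H(U_0,H)=0$. This proves \eqref{vanishing}. The lifts $\Phi^{-1}C_x$ show that the weight is $[d_c]$.
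\end{proof}

\section{The classification}

It remains to assemble the previous results and to prove the corollaries.

\begin{lema}\label{positions}
A weight $d$ lies in the class of some $d_c$ if and only if there are integers $x_i$ with $u_{x_i}=i$ and $x_i<x_j+l\,d(i,j)$ for all oriented edges $(i,j)$ of $G$.
\end{lema}

\begin{proof}
The condition depends only on $[d]$, and it holds for $d_c$ with $x_i=p_i$. Conversely, write $x_i=p_i+lh_i$ with $1\leq p_i\leq l$. The inequalities for $(i,j)$ and $(j,i)$ give
$$0<p_j-p_i+l\,(d(i,j)+h_j-h_i)<l.$$
So $d(i,j)+h_j-h_i=d_c(i,j)$ for the subword $c=(p_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Let $d$ be given by Proposition~\ref{comparison}. Then $\Dd_d\simeq\Dd^b(B)$, so $d$ extends a weight by Proposition~\ref{bound}(b). Its class is the weight of $(B,F)$ by Proposition~\ref{comparison}(a). The second assertion follows from Proposition~\ref{comparison}(b).

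\smallskip
(2) If $(B,F)$ and $(B',F')$ have the same weight, Proposition~\ref{comparison}(b) gives equivalences $\Phi$ and $\Phi'$ onto the same category $\Dd_d$. Put $\Psi=\Phi'^{-1}\Phi$. If $FY$ is rigid, then so is $F'\Psi Y$, because $\Psi$ commutes with $\SSS$. Hence $F'\Psi Y\simeq\rho\Phi Y\simeq FY$.

Conversely, an equivalence of realizations sends lifts $\widetilde C_x$ of the $C_x$ to lifts, and commutes with $\SSS$. The degree $p$ part of $\rad J/\rad^2J$ from $x$ to $y$ is the space of irreducible maps $\widetilde C_x\to\SSS^{-p}\widetilde C_y$ in $\add\{\SSS^n\widetilde C\mid n\in\ZZ\}$. So the weight is preserved.

\smallskip
(3) This is Proposition~\ref{construction}.

\smallskip
(4) If $G$ is a forest, there is only one class of weights. Otherwise let $Z$ be a simple cycle of $G$, with consecutive vertices $j,i,j'$. Place the positions $1,\dots,l$ on a circle. Since $i$ and $j$ are linked, there are two occurrences $p_i,p_i'$ of $i$ such that both arcs between them contain an occurrence of $j$. Choose $p_{j'}$ arbitrarily, choose $p_j$ in the arc not containing $p_{j'}$, and complete this to a Coxeter subword $c$.

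Replacing $p_i$ by $p_i'$ reverses the cyclic order of $p_j,p_i,p_{j'}$. So it changes $d_c(j,i)+d_c(i,j')$, and hence $d_c(Z)$, by $\pm1$. By (2) and (3) there are two inequivalent realizations.

\smallskip
(5) Let $[d]$ be the weight of a realization. By (1), Proposition~\ref{bound}(a) applies to the taut non-backtracking walks of $G$. We must show that $[d]=[d_c]$ for some $c$. The last assertion of (5) then follows, since derived equivalent algebras are cluster equivalent \cite[Corollary 7.16]{AO14}.

Suppose first that $\ww$ consists of $m\geq2$ copies of a word. The maps $f_\gamma$ commute with translation by $l/m$, so every walk is taut. If $u_x=i$, then $f_if_j(x)\leq x+l$, while $d(i,j)+d(j,i)=1$. So removing a backtrack $i,j,i$ from a walk does not decrease $f_\gamma(0)-l\,d(\gamma)$. This function is therefore bounded above on all walks of $G$. Let $x_j$ be its maximum over the walks ending at $j$. Then $u_{x_j}=j$, and for each oriented edge $(i,j)$ we have
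$$x_j\geq f_j(x_i)-l\,d(i,j)>x_i-l\,d(i,j).$$
We conclude by Lemma~\ref{positions}.

Suppose now that $\ww$ is long. Let $Z$ be a simple cycle $i_0,\dots,i_n=i_0$ and put $\phi=f_{i_n}\cdots f_{i_1}$, so that $f_{Z^r}=\phi^rf_{i_0}$. We claim that each $Z^r$ is taut. Otherwise all the values of $f_{Z^r}$ are congruent to one of them, say $x$. The image of $\phi$ consists of values of $f_{i_0}$, so $\phi(x)$ is also a value of $f_{Z^r}$. Hence $\phi(x)\equiv x \pmod l$, and $\phi^s(x)\geq x+sl$ for all $s\geq0$. On the other hand, any $n+1$ consecutive vertices of the infinite walk around $Z$ form a subword of $\ww$. Thus $\phi^s(x)\leq x+(sn/(n+1)+2)\,l$, which is a contradiction for large $s$.

Since $f_{Z^r}(0)$ tends to infinity, Proposition~\ref{bound}(a) gives $d(Z)>0$. So $d$ is positive on every non-trivial closed walk. After adding a coboundary given by shortest walks, we may assume that $d\geq0$, that is, $d$ takes values in $\{0,1\}$. The oriented edges with $d=0$ then form an acyclic orientation of $G$.

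Let $p_j$ be the maximum of $f_\gamma(0)$ over the directed paths $\gamma$ of this orientation which end at $j$, including the trivial one. As $\ww$ is long, $1\leq p_j\leq l$. Moreover $p_i<p_j$ whenever $d(i,j)=0$. Thus $d=d_c$ for $c=(p_i)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conjugacy}]
The hypothesis implies that $\ww$ is long, that $G$ is the Coxeter graph, and that every Coxeter element is a subword. By Theorem~\ref{main}, the classes of realizations correspond to the classes $[d_c]$. We have $[d_c]=[d_{c'}]$ if and only if the two acyclic orientations are related by reflections at sinks and sources \cite{Pre}. This holds if and only if $c$ and $c'$ are conjugate \cite{EE}.
\end{proof}

We next consider powers of a Coxeter element. Let $Q$ be connected and not Dynkin. Number its vertices so that $i<j$ for each arrow $i\to j$, and let $c=s_1\cdots s_n$. For $m\geq2$ the word $\ww=c^m$ is reduced \cite{Spe}, and $G_\ww$ is the Coxeter graph. By \cite[Lemma 4.1]{Ami12} we have $\Gamma_\ww=kQ\otimes kA_{m-1}$, with $A_{m-1}$ linearly oriented. This realization has weight $[d_c]$ (see subsection~\ref{original}).

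\begin{prop}\label{powers}
Let $\ww=c^m$ be as above.
\begin{itemize}
\item[(a)] A class $[d]$ is the weight of a realization if and only if $m\,d(Z)\geq d_c(Z)$ for every oriented simple cycle $Z$ of $G$.
\item[(b)] If $(B,F)$ is a realization, then $B$ is derived equivalent to $kQ\otimes kA_{m-1}$ if and only if its weight is $[d_c]$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Use Theorem~\ref{main}(3) and (5), and write $x_i=i+nt_i$ in Lemma~\ref{positions}. The inequalities become $t_i-t_j\leq m\,d(i,j)-d_c(i,j)$. This system has an integer solution if and only if $md-d_c$ is non-negative on all closed walks. On a backtrack its value is $m-1$, so only simple cycles matter.

(b) Let $[d]$ be the weight, and suppose that $\Dd_d\simeq\Dd^b(\Gamma_\ww)$. We have $\SSS^s\Gamma_\ww=\tau^s(kQ)\otimes\tau^s(kA_{m-1})$. The first factor has cohomology in degree $0$ or $1$, and $\tau^m\simeq[-2]$ on $\Dd^b(kA_{m-1})$. Hence $|j-2s/m|$ is bounded on the pairs $(s,j)$ with $\Hom(R,\SSS^sR[j])\neq0$.

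Apply Lemma~\ref{ext} to $\gamma=Z^r$, where $Z$ is a simple cycle. We have $f_\gamma(0)=nr\,d_c(Z)+O(1)$ and $l=nm$. So $N=r\,d_c(Z)/m+O(1)$, while $d(\gamma')=r\,d(Z)+O(1)$. Letting $r$ tend to infinity gives $d(Z)=d_c(Z)$. The converse is Theorem~\ref{main}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{forest}]
If the Coxeter graph is a forest, so is every $G_\ww$, and Theorem~\ref{main}(4) applies. Otherwise, take $w=c^2$ on a connected component containing a cycle. By Theorem~\ref{main}(4) there is a realization of weight different from $[d_c]$. By Proposition~\ref{powers}(b), its algebra is not derived equivalent to $\Gamma_\ww$.
\end{proof}

\section{Examples}

\subsection{The algebras $\Gamma_\ww$ and $A_\ww$}\label{original}

Suppose that $F$ sends the indecomposable projective $B$-modules to the $C_x$. With these lifts, the arrows of the quiver of $B$ have degree $0$ in $J$, and the other arrows have degree $1$.

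Let $c$ be the subword of last occurrences in $\ww$. The algebra $\Gamma_\ww$ of \cite[Theorem 4.4]{ART} is the degree zero part of $J$ for $d_c$, and its projective modules are sent to the $C_x$. So it has weight $[d_c]$.

Now let $\ww=c^{(m)}\cdots c^{(1)}c^{(0)}$ be co-$c$-sortable, that is, the $c^{(t)}$ are subwords of $c=c^{(0)}$ whose supports decrease with $t$. Write $(i,t)$ for the occurrence of $s_i$ in $c^{(t)}$. For the Auslander algebra $A_\ww$ of \cite{AIRT,Ami12}, the projective module $P_{(i,t)}$ is sent to $C_{(i,t)}$ for $t\geq1$. The quiver of $A_\ww$ consists of the arrows which are not horizontal. So the three types of arrows
$$(i,t)\to(i,t+1),\qquad(i,t)\to(j,t),\qquad(j,t+1)\to(i,t)$$
have degrees $1,0,0$, where $i$ precedes $j$ in $c$. With the lifts $\SSS^{1-t}P_{(i,t)}$, these degrees become $0,0,1$. Hence $A_\ww$ has weight $[d_c]$ as well.

By Theorem~\ref{main}(2), the algebras $A_\ww$ and $\Gamma_\ww$ are derived equivalent. The equivalence sends $\bigoplus\SSS^{1-t}P_{(i,t)}$ to $\Gamma_\ww$, up to a power of $\SSS$ on each block. This is the tilting object of \cite{Ami12}. That it is a module, and that the functors to $\Cc_w$ agree on all objects, are further statements of \cite{Ami12} which we do not reprove.

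\subsection{Affine type $A$}\label{affine}

Let $Q$ be a cycle with $a\geq1$ arrows in one direction and $b\geq1$ in the other, where $a+b\geq3$. Orient the cycle $Z$ along the $a$ arrows, so that $d_c(Z)=b$. By Proposition~\ref{powers}(a), the weights for $\ww=c^m$ are given by
$$\lceil b/m\rceil\leq d(Z)\leq a+b-\lceil a/m\rceil.$$
For $m=2$ this gives $\lfloor a/2\rfloor+\lfloor b/2\rfloor+1$ values, in agreement with \cite[Section 4]{AO13a}. For $m\geq\max(a,b)$ it gives $a+b-1$ values, one for each conjugacy class of Coxeter elements.

\subsection{A word with further realizations}

The hypothesis in Theorem~\ref{main}(5) cannot be omitted. Let $Q$ consist of an acyclic triangle on the vertices $1,2,3$, and of a vertex $4$ joined to each of them by two arrows. Let
$$\ww=s_2s_1s_2\;s_4\;s_2s_3s_2s_1s_3.$$
The group $W$ is the free product of the Coxeter group of the triangle with $\langle s_4\rangle$. The two factors on either side of $s_4$ are reduced, so $\ww$ is reduced. The graph $G_\ww$ is the triangle together with an isolated vertex. Hence the algebras $B_{\ww,c}$ fall into at most two derived equivalence classes.

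The non-projective $C_x$ are those with $x\in\{1,2,3,5,6\}$. By Theorem~\ref{birs}, the quiver of $J$ consists of the path $5\to3\to1\to2\to6$ and the arrow $5\to6$. All its arrows have degree $0$ for the subword of last occurrences, so $\Gamma_\ww$ is the path algebra of type $\widetilde A_{4,1}$. By subsection~\ref{affine}, its cluster category has three classes of realizations. Their algebras are pairwise not derived equivalent by \cite[Section 4]{AO13a}. So one of them is not derived equivalent to any $B_{\ww,c}$.

\end{document}
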